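\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ihat}{\widehat{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Bipartite Coxeter Elements and Longest Chains in Cambrian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
A Coxeter element $c$ of a finite Coxeter group $W$ determines a quotient of the weak order, the Cambrian lattice of Reading \cite{reading}. The Tamari lattice is the basic example. The size of this lattice does not depend on $c$, and neither does the length of its longest chains. The number $e(c)$ of longest chains does depend on $c$: in type $A_4$ it takes the values $12$, $41$ and $70$. It is the size of a commutation class of reduced words for the longest element $w_0$. For a Dynkin quiver, it is the number of reduced words for $w_0$ adapted to the quiver, or the number of linear extensions of the Auslander--Reiten quiver.

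Fishel and Nelson \cite{fishel-nelson} computed $e(c)$ for the Tamari lattice by means of shifted tableaux. As far as we know, there is no such formula for general $c$, and the problem of finding the Coxeter elements with the largest $e(c)$ has been open even in type $A$. Two neighbouring problems have been solved. Stachowiak \cite{stachowiak} and Saito \cite{saito} showed that the number of reduced words of $c$ itself is largest when $c$ is bipartite. Labb\'e and Lange \cite{labbe-lange} counted the elements that lie on a longest chain, called $c$-singletons, and showed that their number is also largest for bipartite $c$.

In this paper we solve the problem for all irreducible finite Coxeter groups: \emph{the number $e(c)$ is maximal exactly when $c$ is bipartite} (Theorem~\ref{t:main}). The proof is uniform. We define an operation on Coxeter elements, folding, which strictly increases $e(c)$ and which can be applied until $c$ is bipartite. The bipartite elements also maximize the number of multichains of $c$-singletons of each given length; the shortest case is the upper bound of Labb\'e and Lange. The same argument extends the theorem of Stachowiak and Saito on trees from $c$ to all of its powers.

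We encode Coxeter elements by height functions on the Coxeter diagram. These form a distributive lattice, on which $e$ is log-supermodular and is invariant under reflection of the heights. The weak form of log-supermodularity follows from Daykin's inequality, and is also an instance of the cell transfer theorem of Lam and Pylyavskyy \cite{lam-pylyavskyy}. The idea of combining a lattice inequality with a symmetry appears in Speyer's work on Littlewood--Richardson coefficients \cite{speyer}. What we add is the folding argument and the strict inequality.

One can ask, more generally, whether the bipartite classes are the largest among \emph{all} commutation classes of $w_0$. We do not settle this. In the last section we prove only a local version: in rank at least $3$, every braid move out of the class of a Coxeter element leads to a strictly smaller class. We also do not determine the minimum of $e(c)$.

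The following notation is fixed from now on.

$I$: a finite tree with $r\ge 2$ vertices; $i\sim j$ means that $i$ and $j$ are adjacent.

$W$: a Coxeter group with generators $s_i$, $i\in I$, whose diagram has underlying graph $I$. It is assumed finite only where we say so.

$h$, $w_0$: the Coxeter number and the longest element, when $W$ is finite.

\section{Preliminaries}\label{s:prelim}

A \emph{Coxeter element} is a product of all the $s_i$, each taken once. It determines, and is determined by, the orientation of $I$ in which $i\to j$ when $s_i$ precedes $s_j$. It is \emph{bipartite} if every vertex is a source or a sink. There are two bipartite Coxeter elements, and they are inverse to each other.

The \emph{commutation class} of a word in the $s_i$ consists of the words obtained from it by interchanging adjacent, distinct, commuting letters. The \emph{heap} of the word is the set of its positions, with the order generated by letting $a$ precede $b$ whenever $a$ is to the left of $b$ and their letters are equal or do not commute. Reading off the letters gives a bijection from the linear extensions of the heap to the commutation class (see \cite{stembridge}).

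Let $P$ be a poset with $N$ elements. We write $e(P)$ for its number of linear extensions, and $\OO(P)\subset[0,1]^P$ for the polytope of weakly order-preserving maps $P\to[0,1]$. Each linear extension gives a simplex of volume $1/N!$, and these simplices triangulate $\OO(P)$. Hence
\begin{equation}\label{e:volume}
\frac{e(P)}{N!}=\vol\OO(P)
=\lim_{t\to\infty}t^{-N}\,\#\bigl\{f\colon P\to\{1,\dots,t\}\text{ weakly order-preserving}\bigr\}.
\end{equation}

We need the following special case of the four functions theorem.

\begin{thm}[\cite{daykin,ahlswede-daykin}]\label{t:daykin}
Let $A,B$ be finite subsets of a distributive lattice. Put $A\vee B=\{a\vee b\mid a\in A,\ b\in B\}$, and define $A\wedge B$ in the same way. Then $|A|\,|B|\le|A\vee B|\,|A\wedge B|$.
\end{thm}

\section{Height functions}\label{s:heights}

Fix a map $p\colon I\to\Z/2\Z$ taking different values at adjacent vertices. Let
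$$
\Ihat=\{(i,n)\in I\times\Z\mid n\equiv p(i)\bmod 2\},
$$
ordered by the cover relations $(i,n)<(j,n+1)$ for $i\sim j$. We call $s_i$ the label of $(i,n)$. Since $r\ge2$, two elements lying over equal or adjacent vertices are comparable.

\begin{defi}
A \emph{height function} is a map $\xi\colon I\to\Z$ such that $\xi(i)\equiv p(i)\bmod 2$ for all $i$, and $|\xi(i)-\xi(j)|=1$ for $i\sim j$. Its \emph{range} is the number $\max\xi-\min\xi$. The set of height functions is denoted by $\HH$.
\end{defi}

Let $c_\xi$ be the product of the $s_i$ in weakly increasing order of $\xi(i)$. As $I$ is a tree, every Coxeter element equals $c_\xi$ for some $\xi$, which is unique up to adding an even constant. The element $c_\xi$ is bipartite exactly when $\xi$ has range $1$.

\begin{lemma}\label{l:ideals}
The set $\HH$ is a distributive lattice under pointwise maximum and minimum. The map
$$
\xi\mapsto D_\xi=\{(i,n)\in\Ihat\mid n<\xi(i)\}
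$$
is an order isomorphism from $\HH$ to the set of nonempty proper order ideals of $\Ihat$.
\end{lemma}

\begin{proof}
The maximum or minimum of two height functions has the prescribed parity and changes by at most $1$ along an edge, so it is a height function. If $(j,n+1)\in D_\xi$ and $i\sim j$, then $n<\xi(j)-1\le\xi(i)$. Thus $D_\xi$ is an ideal.

Conversely, let $D$ be a nonempty proper ideal. Since $I$ is connected, for each $i$ there is a least $n$ with $(i,n)\in\Ihat\setminus D$; call it $\xi(i)$. For $j\sim i$ we have $(j,\xi(i)+1)\notin D$, so $\xi(j)\le\xi(i)+1$. By symmetry and parity, $\xi\in\HH$, and $D=D_\xi$.
\end{proof}

Call $i$ a \emph{source} of $\xi$ if $\xi(j)=\xi(i)+1$ for all $j\sim i$. This is the condition for $\xi+2\delta_i$ to be a height function, where $\delta_i$ is the indicator function of $i$. We refer to the passage from $\xi$ to $\xi+2\delta_i$ as \emph{raising} $i$. If $\xi\le\eta$, then any linear extension of $D_\eta\setminus D_\xi$ gives a sequence of raisings leading from $\xi$ to $\eta$.

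\begin{defi}\label{d:shift}
A \emph{shift} is a pair $(\sigma,m)$, where $\sigma$ is an automorphism of $I$ with $\sigma^2=1$, and $m$ is an integer such that
$$
p(\sigma i)\equiv p(i)+m \bmod 2,\qquad m\ge\dist(i,\sigma i)+2\qquad\text{for all } i\in I.
$$
It acts on $\HH$ by the lattice automorphism $(\nu\xi)(i)=\xi(\sigma i)+m$.
\end{defi}

Given a shift, we have $\nu\xi\ge\xi+2$, and we put
$$
P_\xi=D_{\nu\xi}\setminus D_\xi=\{(i,n)\in\Ihat\mid \xi(i)\le n<(\nu\xi)(i)\}.
$$
This poset has $N=rm/2$ elements, whatever $\xi$ is. It is convex in $\Ihat$, so its cover relations are those of $\Ihat$. Consequently it is the heap of the word read from any of its linear extensions.

We write $e(\xi)=e(P_\xi)$. For $t\ge1$ let
$$
\CC_t(\xi)=\{(\xi_0,\dots,\xi_t)\in\HH^{t+1}\mid \xi=\xi_0\le\xi_1\le\dots\le\xi_t=\nu\xi\},
\qquad Z_t(\xi)=|\CC_t(\xi)|.
$$
By Lemma~\ref{l:ideals}, the rule
\begin{equation}\label{e:chain-map}
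f(x)=\min\{k\mid x\in D_{\xi_k}\}
\end{equation}
identifies $\CC_t(\xi)$ with the set of weakly order-preserving maps $f\colon P_\xi\to\{1,\dots,t\}$. So \eqref{e:volume} gives
\begin{equation}\label{e:limit}
e(\xi)=N!\lim_{t\to\infty}t^{-N}Z_t(\xi).
\end{equation}
Neither $e(\xi)$ nor $Z_t(\xi)$ changes when an even constant is added to $\xi$.

\section{Sorting words and longest chains}\label{s:sorting}

In this section $W$ is finite. Define $\sigma$ by $w_0s_iw_0=s_{\sigma i}$, and let $m=h$.

Let $c_+$ and $c_-$ be the products of the generators in the two parity classes. We use the classical fact that each of the two alternating products
\begin{equation}\label{e:alternating}
c_+c_-c_+\cdots,\qquad c_-c_+c_-\cdots\qquad(h\text{ factors})
\end{equation}
is a reduced expression for $w_0$ \cite[Ch.~V, \S6, Exercise~2]{bourbaki}. It follows that conjugation by $w_0$ fixes $c_+$ and $c_-$ if $h$ is even, and exchanges them if $h$ is odd. Also $h\ge r+1\ge\dist(i,\sigma i)+2$. Thus $(\sigma,h)$ is a shift, and $N=\ell(w_0)$.

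Fix a reduced word for a Coxeter element $c$. The \emph{$c$-sorting word} of $w_0$ is the reduced word for $w_0$ that occupies the lexicographically first set of positions in $c^\infty=ccc\cdots$. The following description of its heap is known. In simply laced types, $P_\xi$ is the Auslander--Reiten quiver; see \cite{bedard}, and \cite[Section~8]{kirillov-thind} for the formulation in terms of two height functions. For all types, see \cite{cls}. We include the short proof.

\begin{prop}\label{p:heap}
The poset $P_\xi$ is the heap of the $c_\xi$-sorting word of $w_0$.
\end{prop}

\begin{proof}
We first show that $P_\xi$ is the heap of a reduced word for $w_0$. If $\xi$ has range $1$, this is \eqref{e:alternating}. Raising a source $i$ removes from $P_\xi$ a minimal element labelled $s_i$, and adds a maximal element labelled $s_{\sigma i}$. A word $s_i\mathbf u$ is a reduced word for $w_0$ if and only if $\mathbf u s_{\sigma i}$ is one. Any two height functions are obtained from their minimum by raisings, so the claim holds for all $\xi$.

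Now let $c=c_\xi$. Associate $(i,\xi(i)+2k)$ with the letter $s_i$ in the $(k+1)$-st copy of $c$. This identifies $c^\infty$ with a linear extension of $\Ihat\setminus D_\xi$. The positions belonging to $P_\xi$ therefore form a reduced word $\mathbf w$ for $w_0$.

Suppose that $\mathbf w$ skips an occurrence of $s_i$, and let $u$ be the product of the letters of $\mathbf w$ before that position. All later occurrences of $s_i$ are skipped as well, so $u^{-1}w_0$ has a reduced word without $s_i$. Hence $\ell(s_iu^{-1}w_0)>\ell(u^{-1}w_0)$, which means that $\ell(us_i)<\ell(u)$. No reduced word agreeing with $\mathbf w$ up to this position can use the skipped letter. So $\mathbf w$ is lexicographically first.
\end{proof}

The Cambrian lattice of $c$ is the quotient of the right weak order on $W$ by a lattice congruence \cite{reading}. An element is a \emph{$c$-singleton} if it is alone in its congruence class. By \cite[Theorem~2.2]{hlt}, the $c$-singletons are exactly the elements represented by prefixes of words in the commutation class of the $c$-sorting word of $w_0$. Ordered by the weak order, they form the lattice of order ideals of the heap.

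\begin{cor}\label{c:chains}
Let $c=c_\xi$. The Cambrian lattice of $c$ has exactly $e(\xi)$ chains of maximum length. The number of multichains $u_1\le\dots\le u_{t-1}$ of $c$-singletons is $Z_t(\xi)$.
\end{cor}

\begin{proof}
The second assertion follows from Proposition~\ref{p:heap} and Lemma~\ref{l:ideals}. For the first, recall that the classes of a congruence of a finite lattice are intervals, and that the maps sending a class to its bottom element and to its top element preserve order. A chain of classes therefore has at most $N+1$ terms. If it has $N+1$ terms, then its bottom elements have lengths $0,1,\dots,N$, and so do its top elements. Thus every class in the chain is a singleton. The chains of $N+1$ singletons correspond to the linear extensions of $P_\xi$.
\end{proof}

\section{An exchange inequality}\label{s:exchange}

In this section and the next, $(\sigma,m)$ is an arbitrary shift.

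\begin{prop}[cf.\ \cite{lam-pylyavskyy}]\label{p:exchange}
For all $\xi,\eta\in\HH$ and $t\ge1$,
$$
Z_t(\xi)Z_t(\eta)\le Z_t(\xi\vee\eta)Z_t(\xi\wedge\eta),
\qquad
e(\xi)e(\eta)\le e(\xi\vee\eta)e(\xi\wedge\eta).
$$
\end{prop}

\begin{proof}
The map $\nu$ preserves joins and meets. In the distributive lattice $\HH^{t+1}$ we therefore have
\begin{equation}\label{e:inclusions}
\CC_t(\xi)\vee\CC_t(\eta)\subset\CC_t(\xi\vee\eta),\qquad
\CC_t(\xi)\wedge\CC_t(\eta)\subset\CC_t(\xi\wedge\eta).
\end{equation}
Theorem~\ref{t:daykin} gives the first inequality. All four posets have $N$ elements, so the second follows from \eqref{e:limit}.
\end{proof}

A strict inequality for $Z_t$ could be lost in the limit \eqref{e:limit}. To obtain one for $e$, we condition on the position of a single element of the heap.

\begin{thm}\label{t:strict}
Let $i\ne j$ be sources of $\eta\in\HH$ that have a common neighbour $v$. Then
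$$
e(\eta+2\delta_i)\,e(\eta+2\delta_j)<e(\eta)\,e(\eta+2\delta_i+2\delta_j).
$$
\end{thm}

\begin{proof}
For $a,b\in\{0,1\}$ put $\eta_{ab}=\eta+2a\delta_i+2b\delta_j$. These are height functions, because $i$ and $j$ are not adjacent. Write $P_{ab}$ for $P_{\eta_{ab}}$. The element $y=(v,\eta(v))$ lies in all four of these posets. For $0<\tau<1$ define
\begin{align*}
V^1_{ab}&=\vol\{f\in\OO(P_{ab})\mid f(y)\le\tau\},\\
V^0_{ab}&=\vol\{f\in\OO(P_{ab})\mid f(y)>\tau\}.
\end{align*}
These eight numbers are positive, and $V^0_{ab}+V^1_{ab}=e(\eta_{ab})/N!$.

\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{e:conditional}
V^\epsilon_{10}V^\epsilon_{01}\le V^\epsilon_{00}V^\epsilon_{11}\qquad(\epsilon=0,1).
\end{equation}
Let $k=\lfloor\tau t\rfloor$. Under \eqref{e:chain-map}, the condition $f(y)/t\le\tau$ becomes $\xi_k(v)>\eta(v)$. This condition defines a sublattice of $\HH^{t+1}$, and so does its negation. Intersect the four sets $\CC_t(\eta_{ab})$ with one of these two sublattices. The inclusions \eqref{e:inclusions} for $\eta_{10}$ and $\eta_{01}$ continue to hold, so Theorem~\ref{t:daykin} applies. As $t\to\infty$, the cardinalities of the four intersections, divided by $t^N$, tend to the corresponding volumes $V^\epsilon_{ab}$. This proves \eqref{e:conditional}.

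\smallskip
\emph{Step 2.} Let $d_{ab}$ be the number of elements $x\in P_{ab}$ with $x\le y$. These are the elements of $\Ihat\setminus D_{\eta_{ab}}$ that are at most $y$. Both $(i,\eta(i))$ and $(j,\eta(j))$ lie below $y$, so $d_{ab}=d_{00}-a-b$.

If $f\in\OO(P_{ab})$ and $f(y)\le\tau$, then $f(x)\le\tau$ for every $x\le y$. In the other direction, $P_{ab}$ has a linear extension in which the elements $x\le y$ come first, and we may restrict to its simplex. Writing $d=d_{ab}$, we obtain
$$
\frac{\tau^{d}(1-\tau)^{N-d}}{d!\,(N-d)!}\le V^1_{ab}\le\tau^{d}.
$$
Therefore
\begin{equation}\label{e:small-tau}
V^1_{ab}/V^1_{11}\longrightarrow0\quad\text{as }\tau\to0,\qquad\text{for }(a,b)\ne(1,1).
\end{equation}

\smallskip
\emph{Step 3.} Let $(A,B,E)$ be a random element of $\{0,1\}^3$ that takes the value $(a,b,\epsilon)$ with probability proportional to $V^\epsilon_{ab}$. The probability that $(A,B)=(a,b)$ is proportional to $e(\eta_{ab})$ and does not depend on $\tau$. The inequality to be proved says that $\Cov(A,B)>0$.

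By \eqref{e:conditional}, the covariance of $A$ and $B$ conditional on either value of $E$ is nonnegative. The law of total covariance gives
$$
\Cov(A,B)\ge\PP(E=0)\,\PP(E=1)\,\Delta_A\Delta_B,
$$
where $\Delta_A=\EE(A\mid E=1)-\EE(A\mid E=0)$, and $\Delta_B$ is defined in the same way.

Let $\tau\to0$. Then $\EE(A\mid E=1)\to1$ by \eqref{e:small-tau}. Also $\PP(E=1)\to0$, so $\EE(A\mid E=0)\to\EE(A)<1$. The same holds for $B$. For small $\tau>0$, all four factors on the right are therefore positive.
\end{proof}

\section{Folding}\label{s:folding}

For $a\in\Z$ and $\xi\in\HH$, the reflected function $2a-\xi$ is again a height function. Its Coxeter element is $c_\xi^{-1}$.

\begin{lemma}\label{l:reflection}
We have $Z_t(2a-\xi)=Z_t(\xi)$ and $e(2a-\xi)=e(\xi)$.
\end{lemma}

\begin{proof}
Since $\sigma^2=1$, we have $\nu(2a-\xi)=2a-\nu^{-1}\xi$. The map $\zeta\mapsto2a-\nu^{-1}\zeta$ is an order-reversing bijection of $\HH$. It sends $\nu\xi$ to $2a-\xi$, and $\xi$ to $\nu(2a-\xi)$. It thus induces a bijection $\CC_t(\xi)\to\CC_t(2a-\xi)$. Now use \eqref{e:limit}.
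\end{proof}

\begin{defi}
Let $a$ be an integer with $\min\xi<a<\max\xi$. The \emph{fold} of $\xi$ at level $a$ is
$$
F_a\xi=\xi\wedge(2a-\xi)=a-|\xi-a|.
$$
\end{defi}

In terms of orientations, folding reverses every edge that has an endpoint of height greater than $a$.

\begin{thm}\label{t:fold}
If $\min\xi<a<\max\xi$, then
$$
Z_t(\xi)\le Z_t(F_a\xi)\quad\text{for all }t\ge1,\qquad\text{and}\qquad e(\xi)<e(F_a\xi).
$$
\end{thm}

\begin{proof}
Put $\xi'=2a-\xi$ and $\theta=F_a\xi$. Then $\xi\wedge\xi'=\theta$ and $\xi\vee\xi'=2a-\theta$. By Lemma~\ref{l:reflection} and Proposition~\ref{p:exchange},
$$
Z_t(\xi)^2=Z_t(\xi)Z_t(\xi')\le Z_t(\theta)Z_t(2a-\theta)=Z_t(\theta)^2.
$$

For the strict inequality, choose sequences of raisings
$$
\theta=\alpha_0<\alpha_1<\dots<\alpha_K=\xi,\qquad
\theta=\beta_0<\beta_1<\dots<\beta_L=\xi'.
$$
The first sequence raises only vertices with $\xi>a$, and the second only vertices with $\xi<a$. Put $\gamma_{k,l}=\alpha_k\vee\beta_l=\alpha_k+\beta_l-\theta$. The meet of $\gamma_{k+1,l}$ and $\gamma_{k,l+1}$ is $\gamma_{k,l}$, and their join is $\gamma_{k+1,l+1}$. By Proposition~\ref{p:exchange}, each of the numbers
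$$
R_{k,l}=\frac{e(\gamma_{k,l})\,e(\gamma_{k+1,l+1})}{e(\gamma_{k+1,l})\,e(\gamma_{k,l+1})}
\qquad(0\le k<K,\ 0\le l<L)
$$
is at least $1$. Their product telescopes to
$$
\frac{e(\theta)\,e(2a-\theta)}{e(\xi)\,e(\xi')}=\frac{e(\theta)^2}{e(\xi)^2}.
$$
It remains to find one factor greater than $1$.

Take a shortest path in $I$ from a vertex with $\xi>a$ to a vertex with $\xi<a$. Its interior vertices have height $a$, and adjacent heights differ by exactly $1$. So the path has the form $i\sim v\sim j$, with
$$
\xi(i)=a+1,\qquad\xi(v)=a,\qquad\xi(j)=a-1.
$$
Then $\theta(i)=\theta(j)=a-1$ and $\xi(i)=\xi'(j)=a+1$. Hence some step $\alpha_k<\alpha_{k+1}$ raises $i$, and some step $\beta_l<\beta_{l+1}$ raises $j$. For these $k$ and $l$, the vertices $i$ and $j$ are sources of $\gamma_{k,l}$ with common neighbour $v$. Theorem~\ref{t:strict} gives $R_{k,l}>1$.
\end{proof}

\begin{cor}\label{c:max}
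Let $\xi\in\HH$, and let $\zeta\in\HH$ have range $1$. Then $Z_t(\xi)\le Z_t(\zeta)$ for all $t\ge1$. Moreover $e(\xi)\le e(\zeta)$, with equality if and only if $\xi$ has range $1$.
\end{cor}

\begin{proof}
If the range of $\xi$ is at least $2$, then folding at level $\max\xi-1$ lowers it by $1$. Apply Theorem~\ref{t:fold} repeatedly until the range is $1$. Any two height functions of range $1$ differ by an even translation or by a reflection. By Lemma~\ref{l:reflection}, they have the same $Z_t$ and the same $e$.
\end{proof}

Combining this with Corollary~\ref{c:chains} gives our main result.

\begin{thm}\label{t:main}
Let $W$ be an irreducible finite Coxeter group of rank at least $2$. Let $c$ be a Coxeter element, and let $b$ be a bipartite Coxeter element.
\begin{enumerate}
\item The numbers of longest chains in the two Cambrian lattices satisfy $e(c)\le e(b)$, with equality if and only if $c$ is bipartite.
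\item For every $k\ge1$, the number of multichains $u_1\le\dots\le u_k$ of $c$-singletons is at most the corresponding number for $b$.
\end{enumerate}
\end{thm}

\begin{example}
In type $A_4$ we have $h=5$, and $\sigma$ reverses the diagram. Starting from the Tamari lattice, two folds give
$$
(0,1,2,3)\ \longmapsto\ (0,1,2,1)\ \longmapsto\ (0,1,0,1).
$$
The corresponding numbers of longest chains are $12$, $41$ and $70$.
\end{example}

Other shifts give other families of heaps. For $(\sigma,m)=(1,2k)$, the poset $P_\xi$ is the heap of $k$ consecutive copies of a reduced word for $c_\xi$. Here $W$ need not be finite, and the resulting word need not be reduced.

\begin{cor}\label{c:powers}
Let the diagram of $W$ be a tree, and let $k\ge1$. Among all Coxeter elements $c$, the commutation class of the word $c^k$ is largest exactly when $c$ is bipartite.
\end{cor}

The case $k=1$ is the result of \cite{stachowiak,saito} for trees.

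\section{Other commutation classes}\label{s:other}

We return to a finite group $W$ and the shift of Section~\ref{s:sorting}.

\begin{prop}\label{p:local}
Let $r\ge3$. Let $\mathbf w$ be a word in the commutation class of the $c$-sorting word of $w_0$, and let $\mathbf w'$ be obtained from $\mathbf w$ by one braid move that is not a commutation. Then the commutation class of $\mathbf w'$ is strictly smaller than that of $\mathbf w$.
\end{prop}

\begin{proof}
The heap of $\mathbf w$ is $P=P_\xi$, where $c=c_\xi$. Between two consecutive occurrences of $s_i$ in $\mathbf w$, every $s_j$ with $j\sim i$ occurs. So a factor $s_is_js_i$ can occur only if $j$ is the only neighbour of $i$, and a factor $s_is_js_is_j$ only if $r=2$. The move therefore replaces a factor $s_is_js_i$ by $s_js_is_j$, where $i$ is a leaf. The three positions of the factor are elements
$$
x=(i,n-1),\qquad y=(j,n),\qquad z=(i,n+1)
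$$
of $P$. Let $P'$ be the heap of $\mathbf w'$, on the same set of positions.

We check that every cover relation of $P$ holds in $P'$. This is clear for covers that involve none of $x,y,z$, and for $x<y<z$. Any other element covered by one of $x,y,z$ is $(j,n-2)$ or $(k,n-1)$, where $k\sim j$ and $k\ne i$. It stands to the left of the factor. In $P'$ the position $x$ has label $s_j$, so this element lies below $x$, and hence below $y$ and $z$. The elements covering one of $x,y,z$ are treated symmetrically. Thus every linear extension of $P'$ is a linear extension of $P$.

Since $r\ge3$, the vertex $j$ has a neighbour $k\ne i$. The poset $P$ has an element over $k$ and is convex in $\Ihat$, so it contains $(k,n-1)$ or $(k,n+1)$. In $P$, the former is incomparable with $x$ and the latter with $z$. In $P'$ the corresponding pair is comparable. Hence some linear extension of $P$ is not a linear extension of $P'$.
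\end{proof}

\begin{remark}
Part (2) of Theorem~\ref{t:main} does not extend to arbitrary commutation classes. In type $A$ and sufficiently large rank, Danilov, Karzanov and Koshevoy \cite{dkk} found reduced words for $w_0$ whose heaps have more order ideals than the bipartite heap. An extension of part (1) to all commutation classes therefore cannot come from comparing the numbers $Z_t$ for all $t$.
\end{remark}

\end{document}
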